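\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand\kk{\Bbbk}
\newcommand\bbZ{\mathbb{Z}}
\newcommand\bbR{\mathbb{R}}
\newcommand\calA{\mathcal{A}}
\newcommand\calC{\mathcal{C}}
\newcommand\calD{\mathcal{D}}
\newcommand\frg{\mathfrak{g}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\End{\operatorname{End}}
\newcommand\HH{\operatorname{HH}}
\newcommand\GL{\operatorname{GL}}
\newcommand\Out{\operatorname{Out}}
\newcommand\Ker{\operatorname{Ker}}
\newcommand\ad{\operatorname{ad}}
\newcommand\per{\operatorname{per}}
\newcommand\thick{\operatorname{thick}}
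\newcommand\supp{\operatorname{supp}}
\newcommand\Lox{\otimes^{\mathbf{L}}}
\newcommand\op{^{\mathrm{op}}}
\newcommand\hG{\widehat{G}}
\newcommand\hB{\widehat{B}}

\begin{document}

\title[Derived equivalences of dg orbit categories]{Derived equivalences of dg orbit categories and their common coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An equivariant derived equivalence between dg categories with group actions induces a derived equivalence between their orbit categories. We prove a converse for free abelian groups of finite rank, over an algebraically closed field of characteristic zero. Suppose that one orbit category is smooth and Hom-finite, and that its covering is generated by rigid objects. Our first main result says that a second orbit category is derived equivalent to it if and only if the two coverings have a common covering, up to equivariant derived equivalence. One covering serves for all such orbit categories at once. Our second main result concerns the orbit category of an algebra of finite global dimension by any standard autoequivalence for which it is Hom-finite. All its presentations as an orbit category by one autoequivalence come from the integral points of an open cone. For presentations by algebras, one Laurent polynomial determines the number of simple modules and the characteristic polynomial of the autoequivalence. If the algebra is connected and has no outer derivations, then the orbit category determines its derived category, and determines the autoequivalence up to conjugation and inversion.
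\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this paper $\kk$ is an algebraically closed field of characteristic zero, and a \emph{lattice} is a free abelian group of finite rank. Two differential graded (dg) categories over $\kk$ are called \emph{derived equivalent} if the derived tensor functor of some dg bimodule is an equivalence between their derived categories. Thus all our derived equivalences are standard.

Let a group $G$ act on a dg category $\calA$. The Grothendieck construction of this action is the orbit category $\calA/G$, and $\calA$ is a covering of it. Many triangulated categories are perfect derived categories of orbit categories with $G=\bbZ$, see Keller \cite{Ke3}. Among them are cluster categories, periodic derived categories, stable categories of selfinjective orbit algebras, and singularity categories of graded isolated singularities.

Coverings are a basic tool for constructing derived equivalences. Asashiba showed in \cite{A1,A3} that an equivariant derived equivalence of linear categories passes to the orbit categories, and used this in \cite{A2} to classify the representation-finite selfinjective algebras. Asashiba and Pan \cite{AP} extended this gluing theorem to diagrams of dg categories. It gives a sufficient condition for two orbit categories to be derived equivalent. A classification also needs a necessary condition.

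The obvious converse is false: a single category can be an orbit category of algebras with any number $n\ge2$ of simple modules (Example \ref{exm:exterior}). This is because there is a second source of equivalences. If $G\oplus G'$ acts on $\calC$, then
\[
(\calC/G')/G\ \simeq\ (\calC/G)/G',
\]
although $\calC/G'$ and $\calC/G$ need not be derived equivalent. We will show that for lattices, under the two conditions below, these two sources account for all derived equivalent pairs.

It is convenient to replace $\calA/G$ by a $G$-graded dg algebra $B$. Equivariant derived equivalences are then expressed by graded bimodules, and we call them \emph{$G$-derived equivalences} (Definition \ref{dfn:graded-eq} and Remark \ref{rmk:orbit}). For a homomorphism $\phi\colon G\to G'$ we write $\phi_*B$ for $B$ with the induced $G'$-grading. The conditions are as follows.
\begin{enumerate}
\item[(F)] The spaces $H^n(B)$ $(n\in\bbZ)$ and the Hochschild cohomology $\HH^1(B)$ are finite-dimensional.
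\item[(R)] Each class in $\HH^1(B)$ of degree $0\in G$ induces the zero morphism $B\to B[1]$ in $\calD(B)$.
\end{enumerate}
Condition (F) holds if the orbit category is smooth and Hom-finite. Condition (R) holds if $H^1(\calA(x,x))=0$ for all objects $x$ of $\calA$. In particular, it holds for every linear category $\calA$. Our first result is the following.

\begin{thm}[Theorem \ref{thm:universal} in the text]\label{first}
Let $G$ be a lattice and $B$ a $G$-graded dg algebra satisfying {\rm (F)} and {\rm (R)}. Then there exist a lattice $\hG$ and a $\hG$-graded dg algebra $\hB$ such that, for every lattice $G'$ and every $G'$-graded dg algebra $B'$, the following are equivalent.
\begin{enumerate}
\item $B'$ is derived equivalent to $B$, the gradings being forgotten.
\item $B'$ is $G'$-derived equivalent to $\phi_*\hB$ for some homomorphism $\phi\colon\hG\to G'$.
\end{enumerate}
\end{thm}

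Note that nothing is assumed on $B'$.

Now let $A$ be a dg algebra and $\Phi$ an invertible $A$-$A$-bimodule. The orbit category of $A$ by $\Phi$ is given by a $\bbZ$-graded dg algebra $A/\Phi$ whose $n$-th component is the $n$-th derived tensor power $\Phi^n$ (Section \ref{sec:cyclic}). It is \emph{Hom-finite} if $\bigoplus_nH^i(\Phi^n)$ is finite-dimensional for each $i$. Our second result, stated here for algebras, describes the pairs $(A',\Phi')$ with the same orbit category as $(A,\Phi)$.

\begin{thm}[Proposition \ref{prp:conditions} and Theorems \ref{thm:cone}, \ref{thm:polynomial}, \ref{thm:rigidity} in the text]\label{second}
Let $A$ be a connected finite-dimensional algebra of finite global dimension, and $\Phi$ a two-sided tilting complex such that $B=A/\Phi$ is Hom-finite. Then Theorem \ref{first} applies to $B$, and the following hold.
\begin{enumerate}
\item The $\bbZ$-graded dg algebras of the form $A'/\Phi'$ that are derived equivalent to $B$ are, up to $\bbZ$-derived equivalence, the $\phi_*\hB$ with $\phi$ an integral point of a certain open cone in $\Hom(\hG,\bbR)$.
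\item There is an element $\theta\in\bbZ[\hG]$ with the following property. If $A'$ in {\rm (1)} is a connected finite-dimensional algebra, then the characteristic polynomial of $\Phi'$ on $K_0(\per A')$ is $\phi_*\theta$ up to a unit, and the number of simple $A'$-modules is the width of the Newton polytope of $\theta$ measured by $\phi$.
\item Assume that $\Out(A)$ contains no nontrivial torus, for instance that $\HH^1(A)=0$. If $A'$ is a connected dg algebra and $A'/\Phi'$ is derived equivalent to $A/\Phi$, then there is a derived equivalence between $A'$ and $A$ that carries $\Phi'$ to $\Phi$ or to $\Phi^{-1}$.
\end{enumerate}
\end{thm}

We compare these results with earlier ones. When $B$ itself is a finite-dimensional algebra, gradings can be transferred along derived equivalences, and for selfinjective algebras along stable equivalences of Morita type. This rests on the invariance of the algebraic group $\Out^0$, see Huisgen-Zimmermann--Saor\'in \cite{HS} and Rouquier \cite{Ro}. For cluster categories of algebras of global dimension at most two, Amiot and Oppermann \cite{AO} obtained a common covering under a compatibility assumption. Pan \cite{P} recently obtained an equivalence of graded derived categories without that assumption. His theorem starts from a mere triangle equivalence, and in that respect it is not contained in ours. It uses the cluster-tilting objects of these particular orbit categories. For a general $\Phi$ the object $A$ is no longer rigid in the orbit category, and we have no rigid generator with which to compare two gradings.

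We deal with this as follows. The two gradings give two tori acting on the Lie algebra $\HH^1(B)$. They generate an algebraic group, and every element of this group is induced by an autoequivalence. Hence we can change the given equivalence so that the tori commute on $\HH^1(B)$. The obstruction to grading the image of $B$ then has degree $0$, so rigidity in the covering is enough to kill it. After this both gradings live on one dg algebra, where they can be made to commute.

Several ingredients have precedents. Kartal \cite{Ka} compares actions of the multiplicative group through their classes in $\HH^1$ in his study of mapping torus categories. Keller, Murfet and Van den Bergh \cite{KMV} grade a rigid module by the generalized eigenspaces of a connection. Commuting torus actions on a common minimal model are used in \cite{P} for connective dg algebras. Statements (1) and (2) of Theorem \ref{second} are modelled on the fibred cones of Thurston \cite{Th}, the invariant of Bieri--Neumann--Strebel \cite{BNS} and the Alexander norm of McMullen \cite{Mc}.

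Theorem \ref{first} fails for finite abelian groups (Example \ref{exm:torsion}). We do not know whether (F) or (R) can be dropped, and our proof does not work in positive characteristic.

The paper is arranged as follows. Section 2 fixes notation and collects facts on graded dg algebras and Hochschild cohomology. Section 3 gives a criterion for a dg module to be gradable. Section 4 treats two gradings on one dg algebra. We prove Theorem \ref{first} in Section 5 and Theorem \ref{second} in Section 6. Section 7 contains examples.

\section{Preliminaries}

We refer to \cite{Ke1,Ke4} for dg algebras and their derived categories. Modules are right modules, and dg algebras are assumed to have nonzero cohomology. The letters $G$, $G'$ denote lattices.

\subsection{Graded dg algebras}

A \emph{$G$-graded dg algebra} is a dg algebra with a decomposition $B=\bigoplus_{g\in G}B_g$ into subcomplexes such that $B_gB_h\subseteq B_{g+h}$. We write $\calD^G(B)$ for the derived category of graded dg modules and $\per^G(B)$ for its subcategory of compact objects. The shifts are given by $M(g)_h=M_{g+h}$. For graded dg modules $M,N$, the maps of degree $g$ form a subcomplex $\Hom_B(M,N)_g$ of $\Hom_B(M,N)$.

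We write $B\simeq_GC$ if $B$ and $C$ are connected by quasi-isomorphisms of $G$-graded dg algebras, and we set $\supp B:=\{g\in G\mid H^*(B_g)\ne0\}$. If a subgroup $L$ of $G$ contains $\supp B$, then the inclusion $\bigoplus_{g\in L}B_g\to B$ is a quasi-isomorphism. So we may then regard $B$ as $L$-graded.

Let $\phi\colon G\to G'$ be a homomorphism. We set $(\phi_*M)_{g'}=\bigoplus_{\phi(g)=g'}M_g$, both for algebras and for modules. The functor $\phi_*\colon\calD^G(B)\to\calD^{G'}(\phi_*B)$ has a right adjoint $\phi^*$, given by $(\phi^*N)_g=N_{\phi(g)}$. Both functors preserve coproducts, and
\begin{equation}\label{eq:pull}
\phi^*\bigl((\phi_*N)(g')\bigr)=\bigoplus_{\phi(g)=g'}N(g).
\end{equation}
For $G'=0$ the functor $\phi_*$ forgets the grading.

\begin{lem}\label{lem:compact}
An object $M$ of $\calD^G(B)$ is compact if and only if $\phi_*M$ is compact. In that case we have
\[
\Hom(\phi_*M,\phi_*N)\cong\bigoplus_{g\in\Ker\phi}\Hom(M,N(g))\qquad(N\in\calD^G(B)).
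\]
\end{lem}

\begin{proof}
Since $\phi^*$ preserves coproducts, $\phi_*$ preserves compact objects. By \eqref{eq:pull} and adjunction, the functor $\Hom(M,-)$ is a direct summand of $\Hom(\phi_*M,\phi_*-)$, which gives the converse. The formula also follows from \eqref{eq:pull}.
\end{proof}

\begin{dfn}[cf.\ {\cite[Definition 2.1]{HI}}]\label{dfn:graded-eq}
Two $G$-graded dg algebras $B$ and $C$ are \emph{$G$-derived equivalent} if there is a graded dg $B$-$C$-bimodule $M$ such that $-\Lox_BM\colon\calD^G(B)\to\calD^G(C)$ is an equivalence.
\end{dfn}

By the Morita criterion \cite[Lemma 3.10]{Ke4} and Lemma \ref{lem:compact}, a graded bimodule has this property if and only if it induces an equivalence $\calD(B)\to\calD(C)$. Hence $\phi_*$ sends $G$-derived equivalent dg algebras to $G'$-derived equivalent ones. The case $G'=0$ is the gluing theorem in this language.

Let $M$ be a graded semi-free $C$-module that is a compact generator of $\calD(C)$. Its \emph{graded endomorphism algebra} $\bigoplus_g\End_C(M)_g$ is $G$-derived equivalent to $C$. By Lemma \ref{lem:compact} its inclusion in $\End_C(M)$ is a quasi-isomorphism.

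\begin{rmk}\label{rmk:orbit}
Let $G$ act on a dg category $\calA$, and suppose that the translates of objects $x_1,\dots,x_n$ generate $\calD(\calA)$. Set
\[
B:=\bigoplus_{i,j}(\calA/G)(x_i,x_j),\qquad B_g=\bigoplus_{i,j}\calA(gx_i,x_j).
\]
Then $\calD(B)\simeq\calD(\calA/G)$ and $\calD^G(B)\simeq\calD(\calA)$, and the shifts correspond to the action. Conversely, every $G$-graded dg algebra arises in this way from its smash product with $G$ (cf.\ \cite{A3}). If $\phi$ is surjective, then passing from $B$ to $\phi_*B$ corresponds to passing from $\calA$ to $\calA/\Ker\phi$.
\end{rmk}

\subsection{Hochschild cohomology}

Put $B^e=B\op\otimes B$. A class $f$ in $\HH^1(B)=\Hom_{\calD(B^e)}(B,B[1])$ induces morphisms $f_M\colon M\to M[1]$ that are natural in $M\in\calD(B)$. The morphism $f_B\in H^1(B)$ is the class of the component of arity zero of a Hochschild cocycle representing $f$. The Gerstenhaber bracket makes $\HH^1(B)$ a Lie algebra. We cite the following from \cite{Ke2}, see also \cite[Section 5.4]{Ke4}.

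\begin{thm}[Keller]\label{thm:Keller}
A bimodule giving an equivalence $F\colon\calD(B)\to\calD(B')$ induces an isomorphism of Lie algebras $F_*\colon\HH^1(B)\to\HH^1(B')$, and $(F_*f)_{FM}=F(f_M)$. These isomorphisms are compatible with composition. For an automorphism of $B$ one obtains its natural action on Hochschild cohomology.
\end{thm}

Let $B$ be $G$-graded. The homogeneous cochains of degree $g$ form a direct summand of the Hochschild complex, and we denote its cohomology by $\HH^*(B)_g$. The torus $T=\Hom(G,\kk^\times)$ acts on $B$ by automorphisms, and $t\in T$ acts on $\HH^1(B)_g$ by the scalar $t(g)$.

An additive map $\xi\colon G\to\kk$ defines the \emph{Euler derivation}
\[
D_\xi(b)=\xi(g)b\qquad(b\in B_g).
\]
We denote its class by $[D_\xi]\in\HH^1(B)_0$. By the definition of the bracket, $\ad[D_\xi]$ acts on $\HH^1(B)_g$ by the scalar $\xi(g)$. Since $\kk$ is an infinite-dimensional vector space over $\mathbb{Q}$, we can choose $\xi$ to be injective.

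\begin{lem}\label{lem:HH-graded}
If $B$ satisfies {\rm (F)}, then $\HH^1(B)=\bigoplus_g\HH^1(B)_g$. Thus $T$ acts algebraically on $\HH^1(B)$.
\end{lem}

\begin{proof}
Let $\overline B$ be the dg bimodule with $\overline B^n=\prod_gB_g^n$. Since each $H^n(B)$ is finite-dimensional, $B\to\overline B$ is a quasi-isomorphism. The Hochschild complex with coefficients in $\overline B$ is the product of the complexes of homogeneous cochains. Hence $\HH^1(B)=\prod_g\HH^1(B)_g$, and almost all factors vanish because this space is finite-dimensional.
\end{proof}

\begin{rmk}\label{rmk:conditions}
(1) The first half of (F) says that $\per B$ has finite-dimensional morphism spaces. Hence (F) is invariant under derived equivalences. If $B$ is \emph{smooth}, that is, $B\in\per B^e$, then the first half of (F) implies the second.

(2) Suppose that $B=\bigoplus_iP_i$ in $\calD^G(B)$ with $\Hom_{\calD^G(B)}(P_i,P_i[1])=0$ for each $i$. Then (R) holds. Indeed, a class $f\in\HH^1(B)_0$ acts naturally on $\calD^G(B)$, so $f_B=\bigoplus_if_{P_i}=0$. In the setting of Remark \ref{rmk:orbit}, this applies when $H^1(\calA(x_i,x_i))=0$ for all $i$.
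\end{rmk}

\section{Gradable dg modules}

In this section we show that a single Euler class is the only obstruction to grading a dg module. We keep track of an additional grading, which will be needed in Section \ref{sec:cyclic}.

For an injective additive map $\xi\colon G\to\kk$, a choice of representatives of the cosets of $\xi(G)$ gives a map $r\colon\kk\to G$ such that
\begin{equation}\label{eq:r}
r(\lambda+\xi(g))=r(\lambda)+g\qquad(\lambda\in\kk,\ g\in G).
\end{equation}

\begin{prp}\label{prp:gradable}
Let $L$ be a lattice, $B$ an $(L\oplus G)$-graded dg algebra, and $\xi\colon G\to\kk$ an injective additive map, extended by zero on $L$. Let $M\in\calD^L(B)$, and assume that each $H^n(M)$ is finite-dimensional and that $[D_\xi]_M=0$ in $\calD(B)$. Then $M$ is isomorphic in $\calD^L(B)$ to an $(L\oplus G)$-graded dg module.
\end{prp}

\begin{proof}
We may assume that $M$ is $L$-graded semi-free. Up to sign, $[D_\xi]$ is the class of the extension of dg bimodules $0\to B\to E\to B\to0$, where $E=B\oplus B$ as a left module and
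\[
(a,a')b=(ab,\ a'b+aD_\xi(b)).
\]
Since $[D_\xi]_M=0$ and $M$ is semi-free, the surjection $M\otimes_BE\to M$ has a section as a morphism of dg modules. It has the form $m\mapsto(m,\nabla m)$, where $\nabla$ is a chain map such that
\[
\nabla(mb)=\nabla(m)b+mD_\xi(b).
\]
The component of $\nabla$ of degree $0\in L$ has the same properties. So we may assume that $\nabla$ preserves the $L$-grading.

Thus $M$ is an $L$-graded dg module over the Ore extension $B[\partial]$, where $\partial$ is a cocycle of degree zero acting as $\nabla$, and $b\partial=\partial b+D_\xi(b)$. Let $P\to M$ be an $L$-graded semi-free resolution over $B[\partial]$. Each $P^n$ is a free $\kk[\partial]$-module. Multiplication by an element $b\in B$ of $G$-degree $g$ is semilinear with respect to the automorphism $\partial\mapsto\partial-\xi(g)$ of $\kk[\partial]$. Hence the action of $B$ extends uniquely to the localization $P\otimes_{\kk[\partial]}\kk(\partial)$. We obtain an exact sequence of $L$-graded dg $B[\partial]$-modules
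\[
0\to P\to P\otimes_{\kk[\partial]}\kk(\partial)\to Q\to0 .
\]
Each $H^n(P)$ is finite-dimensional, and so is a torsion $\kk[\partial]$-module. Therefore the middle term is acyclic, and $M\cong Q[-1]$ in $\calD^L(B)$.

Now $Q$ is a torsion $\kk[\partial]$-module, so it is the direct sum of the generalized eigenspaces $Q_\lambda$ $(\lambda\in\kk)$ of $\partial$. These are $L$-graded subcomplexes, and $Q_\lambda b\subseteq Q_{\lambda+\xi(g)}$ if $b$ has $G$-degree $g$. By \eqref{eq:r}, giving $Q_\lambda$ the $G$-degree $r(\lambda)$ makes $Q$ an $(L\oplus G)$-graded dg $B$-module.
\end{proof}

\section{Two gradings on one dg algebra}

In this section we show that two gradings on quasi-isomorphic dg algebras have a common refinement. No bound on the cohomological degrees is assumed, since the cohomology of an orbit category is usually unbounded on both sides.

We use three facts on linear algebraic groups \cite[2.2, 11.3, 11.14]{Bo}. The subgroup generated by a family of closed connected subgroups is closed and connected. Maximal tori are conjugate. A surjective homomorphism sends maximal tori onto maximal tori.

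\begin{lem}\label{lem:tori}
Let $\cdots\to\Gamma_2\to\Gamma_1$ be surjective homomorphisms of connected linear algebraic groups. Let $T$ and $T'$ be tori with compatible homomorphisms to the $\Gamma_N$, with images $T_N$ and $T'_N$. Then there is $(\gamma_N)\in\varprojlim\Gamma_N$ such that $\gamma_NT'_N\gamma_N^{-1}$ commutes with $T_N$ for all $N$.
\end{lem}

\begin{proof}
We first choose maximal tori $S_N\supseteq T_N$ of $\Gamma_N$ such that $S_{N+1}$ maps onto $S_N$. Given $S_N$, let $\Pi$ be its inverse image in $\Gamma_{N+1}$, and let $S_{N+1}$ be a maximal torus of $\Pi$ containing $T_{N+1}$. It maps onto $S_N$. Any torus of $\Gamma_{N+1}$ containing it also maps onto $S_N$, and so lies in $\Pi$. Hence $S_{N+1}$ is maximal in $\Gamma_{N+1}$. Choose $S'_N\supseteq T'_N$ in the same way.

We construct compatible elements $\gamma_N$ with $\gamma_NS'_N\gamma_N^{-1}=S_N$. The element $\gamma_1$ exists by the conjugacy of maximal tori. Given $\gamma_N$, lift it to $\beta\in\Gamma_{N+1}$. Then $\beta S'_{N+1}\beta^{-1}$ is a maximal torus of $\Pi$, so some $\alpha\in\Pi$ conjugates it to $S_{N+1}$. After multiplying $\alpha$ on the left by an element of $S_{N+1}$, we may assume that $\alpha$ maps to $1\in\Gamma_N$. Put $\gamma_{N+1}=\alpha\beta$.
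\end{proof}

We next recall the classification of dg algebras by minimal models, see \cite[Chapters 1, 3 and 7]{LH}. It holds with an additional $G$-grading by the same proofs, since $G$-graded vector spaces form a semisimple category. Taking minimal models gives a bijection between
\begin{itemize}
\item $G$-graded dg algebras up to $\simeq_G$, and
\item minimal $G$-graded $A_\infty$-algebras whose underlying algebra is unital, up to homogeneous $A_\infty$-isomorphism.
\end{itemize}
This bijection is compatible with the operations $\phi_*$.

We describe an $A_\infty$-structure on $H$ by a differential on the tensor coalgebra $\mathsf{B}H=\bigoplus_{s\ge1}V^{\otimes s}$, where $V=H[1]$. It is minimal if the differential vanishes on $V$. An $A_\infty$-isomorphism is an isomorphism of these dg coalgebras.

\begin{prp}\label{prp:same}
Let $B$ be a $G$-graded and $E$ a $G'$-graded dg algebra. Assume that they are quasi-isomorphic as dg algebras and that each $H^n(B)$ is finite-dimensional. Then there is a $(G\oplus G')$-graded dg algebra $C$ with $p_*C\simeq_GB$ and $p'_*C\simeq_{G'}E$, where $p$ and $p'$ are the projections.
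\end{prp}

\begin{proof}
Let $H$ and $H'$ be graded minimal models of $B$ and $E$. The tori $T=\Hom(G,\kk^\times)$ and $T'=\Hom(G',\kk^\times)$ act on the dg coalgebras $\mathsf{B}H$ and $\mathsf{B}H'$, respectively. Choose an isomorphism $u\colon\mathsf{B}H'\to\mathsf{B}H$ of dg coalgebras, and let $T'$ act on $\mathsf{B}H$ through $u$.

Let $W_N$ be the sum of the subspaces $V^{i_1}\otimes\cdots\otimes V^{i_s}$ of $\mathsf{B}H$ with $\sum_j(1+|i_j|)\le N$. Each $W_N$ is finite-dimensional, and their union is $\mathsf{B}H$. A morphism of coalgebras replaces blocks of consecutive tensor factors by single factors of the same total degree, and this does not increase $\sum_j(1+|i_j|)$. Hence every automorphism of $\mathsf{B}H$ preserves $W_N$, and $u$ maps the analogous subspace of $\mathsf{B}H'$ onto $W_N$. In particular, $T$ and $T'$ act algebraically on $W_N$.

Let $\Gamma_N\subseteq\GL(W_N)$ be the subgroup generated by their images. It is closed and connected, and the restriction $\Gamma_{N+1}\to\Gamma_N$ is surjective. The elements $\gamma_N$ given by Lemma \ref{lem:tori} define a linear automorphism $\gamma$ of $\mathsf{B}H$. On each $W_N$ it agrees with an automorphism of the dg coalgebra $\mathsf{B}H$, namely a product of elements of $T$ and $T'$. Therefore $\gamma$ is itself an automorphism of this dg coalgebra. After replacing $u$ by $\gamma u$, the actions of $T$ and $T'$ commute. So $\mathsf{B}H$ is a direct sum of weight spaces for $S=T\times T'$.

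It remains to make this action linear. The subspace $V$ consists of the primitive elements, so it is $S$-stable. Define $q\colon\mathsf{B}H\to V$ by sending a vector of weight $w$ to the component of weight $w$ of its projection to $V$. Then $q$ is $S$-equivariant, preserves the cohomological degree, and is the identity on $V$. By the universal property of the tensor coalgebra, $q$ lifts uniquely to a morphism of coalgebras
\[
\widetilde q\colon\mathsf{B}H\to\bigoplus_{s\ge1}V^{\otimes s}.
\]
It is an isomorphism because it is the identity on $V$. By uniqueness it is $S$-equivariant for the diagonal action on the target.

Transporting the differential along $\widetilde q$ gives a minimal $(G\oplus G')$-graded $A_\infty$-algebra $H''$ with the same underlying algebra as $H$. The isomorphism $\widetilde q\colon\mathsf{B}H\to\mathsf{B}H''$ is $G$-homogeneous, and $\widetilde qu\colon\mathsf{B}H'\to\mathsf{B}H''$ is $G'$-homogeneous. Take for $C$ a $(G\oplus G')$-graded dg algebra with minimal model $H''$.
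\end{proof}

\section{Derived equivalences of orbit categories}

In this section we prove our first main result. We begin with the common covering of two given orbit categories.

\begin{thm}\label{thm:common}
Let $B$ be a $G$-graded dg algebra satisfying {\rm (F)} and {\rm (R)}, and let $B'$ be a $G'$-graded dg algebra. Then the following are equivalent.
\begin{enumerate}
\item $B$ and $B'$ are derived equivalent.
\item There is a $(G\oplus G')$-graded dg algebra $C$ such that $p_*C\simeq_GB$ and $p'_*C$ is $G'$-derived equivalent to $B'$.
\end{enumerate}
\end{thm}

\begin{proof}
(2) $\Rightarrow$ (1). Forget the gradings.

(1) $\Rightarrow$ (2). Let $F\colon\calD(B)\to\calD(B')$ be given by a bimodule. By Remark \ref{rmk:conditions}, $B'$ satisfies (F). Put $\frg=\HH^1(B')$. By Lemma \ref{lem:HH-graded}, the torus $T'=\Hom(G',\kk^\times)$ acts algebraically on $\frg$, and so does $T=\Hom(G,\kk^\times)$ through $F_*$.

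\medskip\noindent
\textbf{Claim 1.} \emph{We can choose $F$ so that the two actions commute.}

\smallskip
Indeed, the images of $T$ and $T'$ generate a closed connected subgroup $\Gamma$ of $\GL(\frg)$. Some $\gamma\in\Gamma$ conjugates the image of $T$ into a maximal torus of $\Gamma$ containing the image of $T'$. An element of $T'$ acts on $\frg$ through an autoequivalence of $\calD(B')$, and an element $t\in T$ acts through the autoequivalence $FtF^{-1}$. Since $\gamma$ is a finite product of such elements, Theorem \ref{thm:Keller} shows that $\gamma=U_*$ for an autoequivalence $U$ given by a bimodule. Replacing $F$ by $UF$ conjugates the action of $T$ by $\gamma$. This proves the claim.

\medskip
Fix such an $F$, and choose injective additive maps $\eta\colon G\to\kk$ and $\xi\colon G'\to\kk$. Put $x=F_*[D_\eta]$ and $y=[D_\xi]$ in $\frg$, and $M=F(B)$.

\medskip\noindent
\textbf{Claim 2.} \emph{We have $y_M=0$.}

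\smallskip
Indeed, by Claim 1 the space $\frg$ is the direct sum of simultaneous weight spaces $\frg_{g,g'}$. On $\frg_{g,g'}$ the operators $\ad x$ and $\ad y$ are the scalars $\eta(g)$ and $\xi(g')$. Hence $\ad[x,y]=[\ad x,\ad y]=0$, and in particular $(\ad x)^2(y)=0$. As $\ad x$ is diagonalizable, we get $(\ad x)(y)=0$. Since $\eta$ is injective, this means that $y=F_*f$ with $f\in\HH^1(B)_0$. By (R) we have $y_M=F(f_B)=0$.

\medskip
The module $M$ is perfect over $B'$, so each $H^n(M)$ is finite-dimensional. By Claim 2 and Proposition \ref{prp:gradable} with $L=0$, we may take $M$ to be a $G'$-graded semi-free module. Its graded endomorphism algebra $E$ is $G'$-derived equivalent to $B'$. As a dg algebra, $E$ is quasi-isomorphic to $\End_{B'}(M)$, and hence to $B$. Now apply Proposition \ref{prp:same} to $B$ and $E$.
\end{proof}

In the language of Remark \ref{rmk:orbit}, statement (2) provides a dg category $\calC$ with an action of $G\oplus G'$ such that $\calC/G'$ and $\calC/G$ are equivariantly derived equivalent to the two given coverings. We next make this covering independent of $B'$.

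\begin{lem}\label{lem:inner}
Let $C$ be a $G$-graded dg algebra.
\begin{enumerate}
\item If $[D_\xi]=0$ in $\HH^1(C)$, then $D_\xi$ acts on $H^*(C)$ as the commutator with an element of $H^0(C)_0$.
\item If $\supp C$ generates $G$, then $\operatorname{rank}G\le\dim\HH^1(C)+\dim H^0(C)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Write $D_\xi$ as the coboundary of a Hochschild cochain $(f_0,f_1,\dots)$, where $f_s$ has arity $s$. The equation in arity zero says that $f_0\in C^0$ is a cocycle. The equation in arity one says that $D_\xi$ is homotopic to $\pm\ad f_0$. Since $D_\xi$ has degree $0\in G$, we may replace the class of $f_0$ by its component of degree $0$.

(2) As $\supp C$ generates $G$, the map $\xi$ is determined by the action of $D_\xi$ on $H^*(C)$. So by (1) the kernel of the linear map $\Hom(G,\kk)\to\HH^1(C)$, $\xi\mapsto[D_\xi]$, has dimension at most $\dim H^0(C)$.
\end{proof}

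\begin{dfn}
A \emph{refinement} of a $G$-graded dg algebra $B$ consists of a lattice $\hG$, a $\hG$-graded dg algebra $\hB$ and a homomorphism $\pi\colon\hG\to G$ such that $\pi_*\hB\simeq_GB$ and $\supp\hB$ generates $\hG$. It is \emph{maximal} if the rank of $\hG$ is as large as possible.
\end{dfn}

The algebra $B$, graded by the subgroup generated by $\supp B$, is a refinement of itself. By Lemma \ref{lem:inner} (2), a maximal refinement exists whenever $B$ satisfies (F).

\begin{thm}\label{thm:universal}
Let $B$ be a $G$-graded dg algebra satisfying {\rm (F)} and {\rm (R)}, and let $(\hG,\hB,\pi)$ be a maximal refinement. Then a $G'$-graded dg algebra $B'$ is derived equivalent to $B$ if and only if it is $G'$-derived equivalent to $\phi_*\hB$ for some homomorphism $\phi\colon\hG\to G'$.
\end{thm}

\begin{proof}
The condition is sufficient, by forgetting the gradings. Conversely, assume that $B'$ is derived equivalent to $B$. The dg algebra $\hB$ satisfies (F). It satisfies (R) because $\HH^1(\hB)_0$ is contained in $\HH^1(B)_0$. Theorem \ref{thm:common} gives a $(\hG\oplus G')$-graded dg algebra $C$ such that $p_*C\simeq_{\hG}\hB$ and $p'_*C$ is $G'$-derived equivalent to $B'$.

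Let $L\subseteq\hG\oplus G'$ be the subgroup generated by $\supp C$, and regard $C$ as $L$-graded. Since $p(\supp C)=\supp\hB$, the map $p\colon L\to\hG$ is surjective. Since $(L,C,\pi p)$ is a refinement of $B$, we have $\operatorname{rank}L\le\operatorname{rank}\hG$. So $p\colon L\to\hG$ is an isomorphism. For $\phi=p'(p|_L)^{-1}$ we obtain $p'_*C=\phi_*p_*C\simeq_{G'}\phi_*\hB$.
\end{proof}

\section{Orbit categories by one autoequivalence}\label{sec:cyclic}

In this section we specialize to $G=\bbZ$ and prove our second main result.

A $\bbZ$-graded dg algebra $B$ is called \emph{strongly graded} if the single object $B$ generates $\calD^\bbZ(B)$. In that case put $A=B_0$ and $\Phi=B_1$. Then $M\mapsto M_0$ is an equivalence $\calD^\bbZ(B)\to\calD(A)$, under which the shift $(1)$ becomes $-\Lox_A\Phi$. Hence $\Phi$ is invertible, and the multiplication gives isomorphisms $B_m\Lox_AB_n\cong B_{m+n}$. We then write $B=A/\Phi$.

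Conversely, for a dg algebra $A$ and an invertible bimodule $\Phi$, the endomorphism algebra of $A$ in the dg orbit category \cite{Ke3,FKQ} is of this form, up to quasi-isomorphism of $A$ and of $\Phi$. A $\bbZ$-derived equivalence between $A/\Phi$ and $A'/\Phi'$ induces a derived equivalence between $A$ and $A'$ that carries $\Phi$ to $\Phi'$. Reversing the grading replaces $\Phi$ by $\Phi^{-1}$.

\begin{prp}\label{prp:conditions}
Let $B=A/\Phi$ be strongly graded.
\begin{enumerate}
\item If $A$ is smooth and $B$ is Hom-finite, then $B$ satisfies {\rm (F)}.
\item $B$ satisfies {\rm (R)} if $\HH^1(A)=0$, or if $A$ is a direct sum of objects $P$ of $\calD(A)$ with $\Hom(P,P[1])=0$.
\end{enumerate}
In particular, both conditions hold if $A$ is a finite-dimensional algebra of finite global dimension and $B$ is Hom-finite.
\end{prp}

\begin{proof}
(1) By Remark \ref{rmk:conditions} it is enough to show that $B$ is smooth. Every $B(n)$ lies in $\thick(B)$, and by the duality of perfect modules the same is true over $B\op$. Hence $B^e$ generates $\calD^{\bbZ^2}(B^e)$, and taking the component of degree $(0,0)$ is an equivalence $\calD^{\bbZ^2}(B^e)\to\calD(A^e)$.

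Let $\Delta$ be the $\bbZ^2$-graded bimodule with $\Delta_{i,j}=B_{i+j}$. Its component of degree $(0,0)$ is $A$, so $\Delta$ is perfect. The identity maps $\Delta_{i,j}\to\Delta_{i+1,j-1}$ define an automorphism $z$ of the underlying ungraded bimodule. The sequence
\[
0\to\Delta\xrightarrow{z-1}\Delta\xrightarrow{\ \text{sum}\ }B\to0
\]
is exact. Therefore $B\in\per B^e$.

(2) A Hochschild cocycle of $B$ of degree $0\in\bbZ$ restricts to a cocycle of $A$ with the same component of arity zero. This proves the first case. The second case is Remark \ref{rmk:conditions} (2).

Finally, a finite-dimensional algebra of finite global dimension over $\kk$ is smooth, and it has $H^1(A)=0$.
\end{proof}

\subsection{The cone of presentations}

By Theorem \ref{thm:universal}, it remains to decide which of the algebras $\phi_*\hB$ come from a pair $(A',\Phi')$. Recall that a dg algebra is \emph{proper} if its total cohomology is finite-dimensional. By a \emph{cone} we mean a subset stable under multiplication by positive real numbers; it need not be convex.

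\begin{thm}\label{thm:cone}
Let $C$ be a $G$-graded dg algebra. Then there are open cones $\Sigma_{\mathrm{pr}}\subseteq\Sigma$ in $\Hom(G,\bbR)$ such that the following hold for each $\phi\in\Hom(G,\bbZ)$.
\begin{enumerate}
\item $\phi_*C$ is $\bbZ$-derived equivalent to a strongly graded dg algebra $A'/\Phi'$ if and only if $\phi\in\Sigma$.
\item In that case, $A'$ is proper if and only if $\phi\in\Sigma_{\mathrm{pr}}$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Let $\Sigma$ be the set of $\phi\in\Hom(G,\bbR)$ for which there are finite subsets $J_+,J_-$ of $G$ with $\phi>0$ on $J_+$, $\phi<0$ on $J_-$, and
\begin{equation}\label{eq:fibred}
C\in\thick(C(g)\mid g\in J_+)\cap\thick(C(g)\mid g\in J_-)\quad\text{in }\calD^G(C).
\end{equation}
This is an open cone. Let $\phi$ be integral, and put $C'=\phi_*C$. By taking graded endomorphism algebras, we see that the condition in (1) means that $\calD^\bbZ(C')$ has a single compact generator.

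If $\phi\in\Sigma$, then for some $m$ the object $C'$ lies both in $\thick(C'(1),\dots,C'(m))$ and in $\thick(C'(-m),\dots,C'(-1))$. By induction, $\bigoplus_{n=1}^mC'(n)$ generates all the shifts of $C'$.

Conversely, let $N$ be a compact generator. It lies in $\thick(C'(n)\mid|n|\le m)$ for some $m$. As $N(m+1)$ is also a compact generator, we have $C'\in\thick(C'(n)\mid n>0)$. Applying $\phi^*$ and \eqref{eq:pull}, we find that $C$ lies in the localizing subcategory generated by the $C(g)$ with $\phi(g)>0$. Since all these objects are compact, $C$ lies in the thick subcategory generated by finitely many such $C(g)$ \cite[Lemma 2.2]{Ne}. This gives $J_+$, and $N(-m-1)$ gives $J_-$.

(2) Fix a norm on $G\otimes\bbR$. If some $H^*(C_g)$ is infinite-dimensional, put $\Sigma_{\mathrm{pr}}=\emptyset$. Otherwise let $\Sigma_{\mathrm{pr}}$ consist of the $\phi\in\Sigma$ for which there is a constant $c$ with
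\begin{equation}\label{eq:proper}
\|g\|\le c\,(1+|\phi(g)|)\qquad(g\in\supp C).
\end{equation}
If this holds for $\phi$, then it holds with the constant $2c$ for all linear forms close to $\phi$. So $\Sigma_{\mathrm{pr}}$ is an open cone.

Let $\phi\in\Sigma$ be integral. Then $A'$ is proper if and only if $\bigoplus_{\phi(g)=n}H^*(C_g)$ is finite-dimensional for each $n$. This holds if $\phi\in\Sigma_{\mathrm{pr}}$. Conversely, assume that it holds, and let $m$ be the maximum of $|\phi|$ on $J_+\cup J_-$. By \eqref{eq:fibred}, for each $g\in\supp C$ both $g+J_+$ and $g+J_-$ meet $\supp C$. So in at most $|\phi(g)|$ steps from $J_+\cup J_-$ we can move from $g$ to the finite set $\{h\in\supp C\mid|\phi(h)|\le m\}$. This proves \eqref{eq:proper}.
\end{proof}

\subsection{Numbers of simple modules}

A dg algebra $A$ is \emph{connected} if $\per A$ is not a product of two nonzero triangulated categories. For $\phi\colon G\to\bbZ$, the category $\per^\bbZ(\phi_*C)$ is a direct sum of nonzero categories indexed by $\bbZ/\phi(G)$. Hence $\phi$ is surjective if $\phi_*C$ is $\bbZ$-derived equivalent to $A'/\Phi'$ with $A'$ connected.

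For a nonzero element $\theta=\sum_g\theta_gg$ of the group ring $\bbZ[G]$, we set
\[
\phi_*\theta=\sum_g\theta_gt^{\phi(g)},\qquad
\|\phi\|_\theta=\max\{\phi(g)-\phi(h)\mid\theta_g\theta_h\ne0\}.
\]

\begin{thm}\label{thm:polynomial}
Let $B=A/\Phi$ be Hom-finite, where $A$ is a finite-dimensional algebra of finite global dimension, and let $(\hG,\hB,\pi)$ be a maximal refinement. Then there is an element $\theta\in\bbZ[\hG]$ with the following property. If $\phi_*\hB$ is $\bbZ$-derived equivalent to $A'/\Phi'$ with $A'$ a connected finite-dimensional algebra, then $A'$ has $\|\phi\|_\theta$ simple modules, and
\[
\det\bigl(t-\Phi'\mid K_0(\per A')\bigr)=\pm t^j\,\phi_*\theta\quad\text{for some }j\in\bbZ.
\]
\end{thm}

\begin{proof}
The shifts make $K=K_0(\per^{\hG}(\hB))$ a module over $\bbZ[\hG]$. Let $\phi\colon\hG\to\bbZ$ be any surjection such that $\per^\bbZ(\phi_*\hB)$ has a tilting object $M$, and put $A'=\End(M)$. Let $Y=\Ker\phi$, and choose $z\in\hG$ with $\phi(z)=1$, so that $\hG=\bbZ z\oplus Y$.

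For an injective additive map $\xi\colon Y\to\kk$, the morphism $[D_\xi]_M$ comes from $\Hom_{\calD^\bbZ(\phi_*\hB)}(M,M[1])=0$. By Proposition \ref{prp:gradable} we may assume that $M$ is $\hG$-graded. By Lemma \ref{lem:compact}, the objects $M(y)$ with $y\in Y$ are compact generators of $\calD^{\hG}(\hB)$ with no morphisms of nonzero cohomological degree between them. Moreover, $A'=\bigoplus_y\Hom(M,M(y))$ becomes $Y$-graded. Hence $\per^{\hG}(\hB)\simeq\per^Y(A')$, and $K$ is the Grothendieck group of finitely generated graded projective $A'$-modules.

The radical of $A'$ is homogeneous. The grading on each simple factor of $A'/\operatorname{rad}A'$ comes from a grading of its simple module, which is unique up to shift. Therefore $K$ is a free $\bbZ[Y]$-module whose rank $n'$ is the number of simple $A'$-modules, and $K\otimes_{\bbZ[Y]}\bbZ=K_0(\per A')$.

The element $z$ acts on $K$ by a matrix $U\in\GL_{n'}(\bbZ[Y])$. So $K$ is the cokernel of the matrix $z-U$ over $\bbZ[\hG]$, and the Fitting ideal of $K$ is generated by $\det(z-U)$. As a polynomial in $z$, this element is monic of degree $n'$, and its constant term is a unit. Hence its width measured by $\phi$ is $n'$. Its image under $\phi_*$ is the characteristic polynomial of the shift $(1)$ on $K_0(\per A')$.

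This applies in particular to $\phi=\pi$, so the Fitting ideal of $K$ is principal. Let $\theta$ be a generator. Any other generator differs from $\theta$ by a unit $\pm g$ with $g\in\hG$, and the assertion follows.
\end{proof}

\subsection{Rigidity}

We finally show that the gluing theorem has a literal converse when $A$ has no gradings other than the inner ones.

\begin{thm}\label{thm:rigidity}
Let $B=A/\Phi$ be Hom-finite, with $A$ smooth and connected. Assume one of the following.
\begin{enumerate}
\item[(a)] $\HH^1(A)=0$.
\item[(b)] $A$ is a finite-dimensional algebra and $\Out(A)$ contains no nontrivial torus.
\end{enumerate}
Let $B'=A'/\Phi'$ be strongly graded with $A'$ connected. Then $B'$ is derived equivalent to $B$ if and only if it is $\bbZ$-derived equivalent to $B$ or to $B$ with the reversed grading. In that case there is a derived equivalence between $A'$ and $A$ that carries $\Phi'$ to $\Phi$ or to $\Phi^{-1}$.
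\end{thm}

\begin{proof}
By Proposition \ref{prp:conditions}, Theorem \ref{thm:universal} applies to $B$. Let $(\hG,\hB,\pi)$ be a maximal refinement, and put $Y=\Ker\pi$. Then $(\pi_*\hB)_0$ is a $Y$-graded dg algebra quasi-isomorphic to $A$, so $H^*(A)$ is $Y$-graded. Choose an injective additive map $\xi\colon Y\to\kk$, and a map $r\colon\kk\to Y$ as in \eqref{eq:r}.

The derivation $D_\xi$ acts on $H^*(A)$ as $\ad h$ for some $h\in H^0(A)_0$. In case (a) this is Lemma \ref{lem:inner} (1). In case (b) the torus $\Hom(Y,\kk^\times)$ acts on $A$ by inner automorphisms, so its Lie algebra acts by inner derivations, and we again take the component of degree $0$.

Let $e_\lambda\in\kk[h]$ be the spectral idempotents of $h$ in the finite-dimensional algebra $H^0(A)_0$. The only eigenvalue of $\ad h$ on $e_\lambda H^*(A)e_\mu$ is $\lambda-\mu$. Hence this space is concentrated in the degree $r(\lambda)-r(\mu)\in Y$. The idempotents $e_\lambda$ split in $\calD^{\hG}(\hB)$. Let $C$ be the graded endomorphism algebra of
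\[
\bigoplus_\lambda(e_\lambda\hB)(r(\lambda)).
\]
Then $C$ is $\hG$-derived equivalent to $\hB$, we have $\pi_*C\simeq_\bbZ B$, and $\supp C\cap Y=\{0\}$. In particular, $C_0\to(\pi_*C)_0$ is a quasi-isomorphism.

For each $n$, the $C_0$-$C_0$-bimodule $(\pi_*C)_n=\bigoplus_{\pi(g)=n}C_g$ is invertible. Its endomorphism ring in $\calD(C_0^e)$ is therefore $\HH^0(A)$, which has no nontrivial idempotents because $A$ is connected. So there is exactly one $g_n\in\supp C$ with $\pi(g_n)=n$. Since $\pi_*C$ is strongly graded, we have $g_m+g_n=g_{m+n}$. Thus $C\simeq_{\hG}\iota_*B$ for the homomorphism $\iota\colon\bbZ\to\hG$, $n\mapsto g_n$.

If $B'$ is derived equivalent to $B$, then by Theorem \ref{thm:universal} it is $\bbZ$-derived equivalent to $(\phi\iota)_*B$ for some $\phi\colon\hG\to\bbZ$. As $A'$ is connected, $\phi\iota\colon\bbZ\to\bbZ$ is surjective, so it is $\pm1$. The converse follows by forgetting the gradings.
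\end{proof}

\section{Examples}

We first illustrate Theorem \ref{thm:rigidity}.

\begin{exm}
Let $A$ be a connected finite-dimensional algebra of finite global dimension with $\HH^1(A)=0$, and let $A'$ be any connected finite-dimensional algebra of finite global dimension.

(1) Take $\Phi=A[m]$ with $m\ne0$. Then $A/\Phi$ is Hom-finite, and it is the dg model of the $m$-periodic derived category of $A$. If it is derived equivalent to that of $A'$, then $A$ and $A'$ are derived equivalent.

(2) Take $\Phi=\Hom_\kk(A,\kk)[-d]$. Then $A/\Phi$ is the dg model of the $d$-cluster category of $A$. If it is Hom-finite and derived equivalent to that of $A'$, then $A$ and $A'$ are derived equivalent.

(3) Let $\Lambda$ be a finite-dimensional orbit algebra of the repetitive category of $A$ by an infinite cyclic group acting freely, and let $\Lambda'$ be obtained from $A'$ in the same way. By Happel's theorem \cite{Ha}, their dg stable categories have the forms $A/\Phi$ and $A'/\Phi'$. Hence a stable equivalence of Morita type between $\Lambda$ and $\Lambda'$ forces $A$ and $A'$ to be derived equivalent.
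\end{exm}

\begin{exm}
The covering need not come from an algebra. Let $X\subseteq\mathbb{P}^N$ be a smooth connected projective variety of dimension $n\ge2$ with trivial canonical bundle and $H^i(X,\mathcal{O}_X)=0$ for $0<i<n$. Assume that its homogeneous coordinate ring $R$ is Cohen--Macaulay. By Orlov \cite{Or}, the graded singularity category of $R$ is $\calD^{\mathrm b}(X)$. The ungraded singularity category is Hom-finite, and it is generated by graded modules up to direct summands \cite{KMV}. So its dg model has the form $A/\Phi$, with $A$ smooth and $\per A\simeq\calD^{\mathrm b}(X)$. We have
\[
\HH^1(A)=H^1(X,\mathcal{O}_X)\oplus H^0(X,\Omega_X^{n-1})=0 .
\]
Thus, if the cones over two such varieties have derived equivalent dg singularity categories, then the varieties are derived equivalent.
\end{exm}

The next example shows that passing to a common covering cannot be avoided.

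\begin{exm}\label{exm:exterior}
Let $\Lambda$ be the exterior algebra on $d\ge2$ generators with its $\bbZ^d$-grading. Let $C$ be the $\bbZ^d$-graded endomorphism dg algebra of the simple module in the dg stable category of $\Lambda$. For $\phi\colon\bbZ^d\to\bbZ$, the category $\per^\bbZ(\phi_*C)$ is the stable category of finite-dimensional graded $\phi_*\Lambda$-modules.

Suppose that $\phi=(a_1,\dots,a_d)$ with all $a_i>0$. By Yamaura \cite{Ya}, this category has a tilting object whose endomorphism algebra $A_\phi$ is triangular with $a_1+\dots+a_d$ simple modules. The orbit categories of all the algebras $A_\phi$ by the grading shift are derived equivalent to $C$, although their numbers of simple modules differ. Here
\[
K_0(\per^{\bbZ^d}(C))=\bbZ[t_1^{\pm1},\dots,t_d^{\pm1}]/(\theta),\qquad\theta=\prod_{i=1}^d(1+t_i),
\]
and $\|\phi\|_\theta=\sum_i|a_i|$, in agreement with the proof of Theorem \ref{thm:polynomial}.
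\end{exm}

\begin{exm}\label{exm:torsion}
Theorems \ref{thm:common} and \ref{thm:universal} fail for finite abelian groups. Let $G=\bbZ/4\bbZ$ and $G'=(\bbZ/2\bbZ)^2$. The group algebras $B=\kk G$ and $B'=\kk G'$ are both isomorphic to $\kk^4$, and they satisfy (F) and (R). A dg algebra $C$ as in Theorem \ref{thm:common} would give commuting actions of the character groups of $G$ and $G'$ on the four blocks, each of them simply transitive. This is impossible, since a transitive abelian permutation group is its own centralizer and $G\not\cong G'$.
\end{exm}

\end{document}
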